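\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\langle 0\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The density of $k$-isotropic $p$-adic quadratic forms, \\
       one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the formula of Drakengren and Fisher for the
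  probability that a random quadratic form over $\Z_p$ vanishes on a
  subspace of dimension $k$. Examining the variables one at a time
  leads to a three-term recurrence, which we solve by hand. The argument
  is the same for every prime, including $p=2$, and the symmetry
  $p \leftrightarrow 1/p$ can be read off from the recurrence.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. A {\em random quadratic form over $\Z_p$} in $n$
variables is a polynomial
\[ Q(x_1,\ldots,x_n) = \sum_{1 \leq r \leq s \leq n} a_{rs} x_r x_s \]
whose coefficients are independent and Haar distributed in $\Z_p$. It is
{\em $k$-isotropic} if it vanishes identically on some $k$-dimensional
subspace of $\Q_p^n$. We write $\rho_p(k,n)$ for the probability of this
event. Bhargava, Cremona, Fisher, Jones and Keating \cite{BCFJK} found
$\rho_p(1,n)$. The general case is the main theorem of Drakengren and
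Fisher \cite[Theorem 1.2]{DF}, and our purpose is to prove it more simply.
To state it we put
\[ A_d = (p^d+1) \prod_{r=1}^{d} \frac{p^{2r-1}-1}{p^{2r}-1},
   \qquad
   B_d = \frac{(p^d+1)(p^{d+2}-1)}{(p+1)(p^{2d+1}-1)}. \]

\begin{theorem}[Drakengren--Fisher]
\label{thm:main}
For every prime $p$ and all $k,n \geq 1$ we have
\[ \rho_p(k,n) = \begin{cases}
  0 & \text{if } n \leq 2k-1; \\[0.5ex]
  \frac14 (B_k + A_k) & \text{if } n = 2k; \\[0.5ex]
  \frac12 (1 + A_{k+1}) & \text{if } n = 2k+1; \\[0.5ex]
  1 - \frac14 (B_{k+1} - A_{k+1}) & \text{if } n = 2k+2; \\[0.5ex]
  1 & \text{if } n \geq 2k+3.
\end{cases} \]
\end{theorem}

The proof in \cite{DF} conditions on the whole reduction of $Q$ mod $p$.
It needs the number of forms in each equivalence class over $\F_p$, which
is obtained from the orders of the finite orthogonal groups, and it
produces recurrences whose length grows with $n$. These show that
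$\rho_p(k,n)$ is a rational function of $p$. The function is then
identified from Kovaleva's joint distribution of the determinant and Hasse
invariant for odd $p$ \cite[Theorem 1.3]{K}, or alternatively by the
summation identities of \cite[Appendix A]{DF}. We know of no other proofs.

We condition instead on the terms involving a single variable. This gives
a three-term recurrence (Proposition~\ref{prop:rec}), and the theorem
follows from two moments of the dimension of the anisotropic part of $Q$.
We use no group orders, Hasse invariants or summation identities, and
$p=2$ needs no separate argument. Apart from Hensel's lemma, we quote only
the textbook facts in Section~\ref{sec:background}.

The argument combines two existing ideas. The division into cases
according to the first row of a symmetric matrix is that of Brent and
McKay \cite[Theorem 3.1]{BM}, who used it to find how often the
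determinant is divisible by a given power of $p$. Our four cases have the
same probabilities as theirs. The auxiliary random forms in our recurrence
are, up to a factor of $p$, those of \cite[Definition 5.1]{DF}, which grew
out of the point and line conditions of \cite{BCFJK}. They record two forms
over $\F_p$, in the manner of Springer's residue forms \cite{Sp}. The
removal of hyperbolic planes (Lemma~\ref{lem:cancel}, proved in full below)
is likewise a version of \cite[Lemma 5.2]{DF} and \cite[Lemma 2.2]{BM}.
Our contribution is the observation that, when variables are examined
singly, the dimensions of the two residue forms perform simple random
walks on $\{0,1,2\}$. Diagonalising this walk reduces the problem to easy
scalar recurrences.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:count}
contains the one count over $\F_p$ that we need. We derive the recurrence
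in Section~\ref{sec:rec} and solve it in Section~\ref{sec:solve}.

\section{Background on quadratic forms}
\label{sec:background}

We write $\cong$ for equivalence of quadratic forms over a field, $\perp$
for orthogonal sum, $H$ for the {\em hyperbolic plane} $u_1u_2$, and
$\zero$ for the zero form in one variable. A form is {\em isotropic} if it
has a non-trivial zero, and {\em anisotropic} otherwise. The form in no
variables is allowed, and is anisotropic.

The bilinear form of $Q$ is $\phi(u,v) = Q(u+v)-Q(u)-Q(v)$. If $Q(e)=0$
and $\phi(e,e') \neq 0$, then the restriction of $Q$ to the span of $e$
and $e'$ is equivalent to $H$. As $\phi$ is non-degenerate on this span,
we then have $Q \cong H \perp Q'$ for some $Q'$. This holds in every
characteristic.

\begin{theorem}
\label{thm:standard}
\begin{enumerate}
\item[(i)] An anisotropic form has dimension at most $2$ over $\F_p$, and
  at most $4$ over $\Q_p$.
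\item[(ii)] A non-singular form $Q$ over $\Q_p$ is equivalent to the
  orthogonal sum of an anisotropic form and $l$ copies of $H$. In any such
  decomposition, $l$ is the largest dimension of a subspace on which $Q$
  vanishes.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Chapter I, \S2 and Chapter IV, \S2]{S} for (i), and
\cite[Chapter I, \S4]{Lam} for (ii).
\end{proof}

Let $m(Q)$ be the dimension of the anisotropic form in (ii). Then
$m(H \perp Q) = m(Q)$, and if $Q$ has $n$ variables we have
\begin{equation}
\label{eqn:m}
  0 \leq m(Q) \leq 4, \qquad m(Q) \equiv n \bmod 2, \qquad
  Q \text{ is $k$-isotropic} \iff m(Q) \leq n-2k.
\end{equation}
The singular forms are the zeros of a non-zero polynomial in the
coefficients. They therefore have measure zero, and we ignore them.

\section{Extending quadratic forms over $\F_p$}
\label{sec:count}

\begin{definition}
  Let $f(x)$ be a quadratic form over $\F_p$ in $i$ variables. An
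  {\em extension} of $f$ is a form $f^+(x,t) = f(x) + t\ell(x) + ct^2$,
  where $\ell$ is a linear form and $c \in \F_p$. A {\em random extension}
  is one chosen uniformly from the $p^{i+1}$ possibilities.
\end{definition}

\begin{lemma}
\label{lem:walk}
  Let $f^+$ be a random extension of an anisotropic form $f$ of dimension
  $i$. With probability $1/p$ we have $f^+ \cong f \perp \zero$. Otherwise
  $f^+$ is equivalent to $f'$ or $H \perp f'$ with $f'$ anisotropic, and
  conditional on this, $\dim f'$ is uniformly distributed on
  $\{i-1,i+1\} \cap \{0,1,2\}$.
\end{lemma}

\begin{proof}
  The $p^i$ extensions $f(x-ta)$ with $a \in \F_p^i$ are equivalent to
  $f \perp \zero$. They are distinct, since $(a,1)$ is the only zero of
  $f(x-ta)$ with $t=1$.

  Let $f^+$ be any other extension. If it is anisotropic we take $f'=f^+$,
  of dimension $i+1$. If not, it has a zero $e=(a,1)$. We cannot have
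  $\phi(e,\cdot)=0$, for then $f^+(x,t) = f^+((x,t)-te) = f(x-ta)$. Hence
  $f^+ \cong H \perp f'$ with $\dim f' = i-1$. If $f'$ were isotropic then
  $f^+$ would vanish on a $2$-dimensional subspace, and intersecting this
  with $t=0$ would give a non-trivial zero of $f$. So $f'$ is anisotropic.

  Since $0 \leq \dim f' \leq 2$, this finishes the proof when $i=0$ or $2$.
  When $i=1$, the polynomial $f^+(x,1)$ has two distinct roots in $\F_p$
  for $\binom{p}{2}$ of the $p^2-p$ extensions under consideration, that
  is, for half of them.
\end{proof}

So $\dim f'$ is obtained from $i$ by one step of the simple random walk on
$\{0,1,2\}$. The transition operator $T$ of this walk acts on functions $v$
on $\{0,1,2\}$ by
\[ (Tv)(0) = (Tv)(2) = v(1), \qquad (Tv)(1) = \tfrac12\big(v(0)+v(2)\big). \]
On functions of $(i,j) \in \{0,1,2\}^2$, we write $T_1$ and $T_2$ for $T$
acting on $i$ and on $j$ respectively.

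\section{Reduction modulo $p$ and a three-term recurrence}
\label{sec:rec}

Throughout this section we fix a function $h : \{0,1,2,3,4\} \to \Q$.

\begin{definition}
\label{def:type}
  Let $f(x)$ and $g(y)$ be any quadratic forms over $\F_p$, in disjoint
  and possibly empty lists of variables, and let $z = (z_1,\ldots,z_n)$
  with $n \geq 0$. A quadratic form $Q(x,y,z)$ with coefficients in
  $p^{-1}\Z_p$ has {\em type $(f,g,n)$} if, coefficient by coefficient,
  \[ pQ(x,y,z) \equiv g(y) \bmod p \qquad \text{and} \qquad
     Q(x,0,0) \equiv f(x) \bmod p. \]
  These forms make up a coset of the compact group $\Lambda$ of forms
  $S(x,y,z)$ over $\Z_p$ with $S(x,0,0) \equiv 0 \bmod p$. A {\em random
  form of type $(f,g,n)$} is one drawn from the $\Lambda$-invariant
  probability measure on this coset. We write $E(f,g,n)$ for the mean
  value of $h(m(Q))$ for such a form.
\end{definition}

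Concretely, the coefficients are independent. That of $x_rx_s$ is uniform
in a coset of $p\Z_p$ prescribed by $f$, that of $y_ry_s$ is uniform in a
coset of $\Z_p$ prescribed by $g$, and all others are uniform in $\Z_p$.
When $x$ and $y$ are empty we recover the random form of the introduction.

The value $E(f,g,n)$ depends only on $n$ and the equivalence classes of $f$
and $g$. Indeed an invertible substitution over $\F_p$ in $x$, or in $y$,
lifts to one over $\Z_p$, and the lift preserves $\Lambda$ and its Haar
measure.

\begin{lemma}
\label{lem:cancel}
  We have $E(H \perp f,g,n) = E(f,g,n) = E(f,H \perp g,n)$.
\end{lemma}

\begin{proof}
  Let $Q$ be random of type $(H \perp f,g,n)$ or $(f,H \perp g,n)$, and put
  $\eps=0$ or $\eps=1$ accordingly. Let $u=(u_1,u_2)$ be the variables of
  $H$ and $w=(x,y,z)$ the others, viewed as column vectors. Then
  \[ Q(u,w) = p^{-\eps} q(u) + u^{\top} C w + Q_0(w), \]
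  where $q$, $C$ and $Q_0$ are independent, $q \equiv u_1u_2 \bmod p$, the
  matrix $C$ has entries in $\Z_p$, and $Q_0$ is random of type $(f,g,n)$.
  If $\eps=0$ then the columns of $C$ belonging to $x$ are divisible by $p$.

  The matrix $M$ of the bilinear form of $q$ has determinant $-1$ mod $p$,
  so $M \in \GL_2(\Z_p)$. Also $q(1,u_2)$ has a root by Hensel's lemma.
  Therefore $p^{-\eps}q \cong H$ over $\Q_p$. Completing the square gives
  \[ Q(u,w) = p^{-\eps} q(u + p^{\eps} M^{-1}Cw) + Q_0(w) - S(w),
     \qquad S(w) = p^{\eps} q(M^{-1}Cw), \]
  and so $m(Q) = m(Q_0-S)$. For both values of $\eps$ we have
  $S \in \Lambda$. Thus for each fixed $q$ and $C$, the form $Q_0-S$ is
  again random of type $(f,g,n)$.
\end{proof}

\begin{proposition}
\label{prop:rec}
  If $f$ and $g$ are anisotropic of dimensions $i$ and $j$, then
  $E(f,g,n)$ depends only on $i$, $j$ and $n$. Denoting it by $E_n(i,j)$,
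  and setting $E_{-1}=0$, we have $E_0(i,j) = h(i+j)$ and
  \begin{equation}
  \label{eqn:rec}
    (p^{n+1}-1) E_n = (p-1)(p^n T_1 + T_2) E_{n-1} + (p^n-p) E_{n-2}
    \qquad (n \geq 1).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $Q$ have type $(f,g,0)$, and let $(x,y)$ be a zero with entries in
  $\Z_p$. Reducing $pQ(x,y)=0$ gives $g(y) \equiv 0 \bmod p$, so $p \mid y$.
  Then $0 = Q(x,y) \equiv f(x) \bmod p$, so $p \mid x$. Hence $Q$ has no
  primitive zero, and $m(Q)=i+j$.

  We now take $n \geq 1$ and argue by induction. In a random form of type
  $(f,g,n)$, move one of the variables $z$ to the list $x$. The part of the
  form in this enlarged list reduces to a random extension $f^+$ of $f$,
  and given $f^+$ the form is random of type $(f^+,g,n-1)$. By
  Lemmas~\ref{lem:walk} and~\ref{lem:cancel},
  \begin{equation}
  \label{eqn:step1}
    E(f,g,n) = \Big(1-\frac1p\Big) (T_1E_{n-1})(i,j)
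      + \frac1p \, E(f \perp \zero,g,n-1).
  \end{equation}
  To compute the last term, let $t$ be the variable of $\zero$. A random
  form of type $(f \perp \zero,g,n-1)$ is
  \[ Q = Q_0(x,y,z) + t\big(p\,\ell_1(x) + \ell_2(y) + \ell_3(z)\big)
         + pct^2, \qquad z = (z_1,\ldots,z_{n-1}). \]
  Here $Q_0$ is random of type $(f,g,n-1)$, while $c$ and the coefficients
  of the linear forms $\ell_1,\ell_2,\ell_3$ are uniform in $\Z_p$, and all
  of these are independent. We condition on whether $\ell_3$ vanishes
  mod~$p$.

  \medskip\noindent
  {\em Case 1: $\ell_3 \not\equiv 0 \bmod p$.} This has probability
  $1-p^{1-n}$, and so occurs only for $n \geq 2$. The group
  $\GL_{n-1}(\Z_p)$, acting on $z$, preserves both $m(Q)$ and the
  distribution of $Q$, and is transitive on the non-zero values of
  $\ell_3$ mod $p$. These values therefore all give the same conditional
  mean of $h(m(Q))$, and we may compute it by conditioning instead on the
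  coefficient of $tz_1$ being a unit. The part of $Q$ in the variables
  $x,t,z_1$ then reduces to a form
  \[ f^*(x,t,z_1) = f(x) + z_1\big(at + bz_1 + \ell(x)\big)
     \qquad \text{with } a \neq 0, \]
  and given $f^*$ the form $Q$ is random of type $(f^*,g,n-2)$. Taking
  $at+bz_1+\ell(x)$ as a new variable in place of $t$ shows that
  $f^* \cong H \perp f$. By Lemma~\ref{lem:cancel} the conditional mean is
  $E_{n-2}(i,j)$.

  \medskip\noindent
  {\em Case 2: $\ell_3 \equiv 0 \bmod p$.} This has probability $p^{1-n}$.
  Now $\ell_3 = p\,\ell_3'$, where $\ell_3'$ has independent uniform
  coefficients in $\Z_p$. Replacing $t$ by $t/p$ does not change $m(Q)$,
  and turns $Q$ into
  \[ Q_0(x,y,z) + t\big(\ell_1(x) + \ell_3'(z)\big)
       + p^{-1}\big(t\ell_2(y) + ct^2\big). \]
  Let $g^+(y,t) = g(y) + t\ell_2(y) + ct^2 \bmod p$. This is a random
  extension of $g$, and given $g^+$ the displayed form is random of type
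  $(f,g^+,n-1)$. By Lemmas~\ref{lem:walk} and~\ref{lem:cancel} the
  conditional mean is
  \[ \Big(1-\frac1p\Big) (T_2E_{n-1})(i,j)
       + \frac1p \, E(f,g \perp \zero,n-1). \]
  Moreover $E(f,g \perp \zero,n-1) = E(f,g,n)$, since
  Definition~\ref{def:type} imposes the same conditions for these two types.

  \medskip
  Substituting the two cases into~\eqref{eqn:step1}, and omitting the
  argument $(i,j)$, we obtain
  \[ E(f,g,n) = \frac{p-1}{p}\, T_1E_{n-1}
       + \frac{p^{n-1}-1}{p^n}\, E_{n-2}
       + \frac{p-1}{p^{n+1}}\, T_2E_{n-1}
       + \frac{1}{p^{n+1}}\, E(f,g,n). \]
  Solving for $E(f,g,n)$ shows that it depends only on $i$, $j$ and $n$,
  and gives~\eqref{eqn:rec}.
\end{proof}

\begin{remark}
  Fix $h$ independently of $p$. By~\eqref{eqn:rec}, each $E_n(i,j)$ is a
  rational function of $p$. Replacing $p$ by $1/p$ in the coefficients
  of~\eqref{eqn:rec} and multiplying by $-p^{n+1}$ merely interchanges
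  $T_1$ and $T_2$. As $E_0$ is symmetric, the substitution $p \mapsto 1/p$
  takes $E_n(i,j)$ to $E_n(j,i)$. In particular it fixes $\rho_p(k,n)$. In
  \cite[Corollary 5.8]{DF} this symmetry is deduced from the closed
  formulae.
\end{remark}

\section{Solving the recurrence}
\label{sec:solve}

The functions $v_1(i)=1$, $v_0(i)=1-i$ and $v_{-1}(i)=(-1)^i$ satisfy
$Tv_\alpha = \alpha v_\alpha$ and $v_\alpha(0)=1$. So for
$\alpha,\beta \in \{1,0,-1\}$, the solution of~\eqref{eqn:rec} with initial
value $v_\alpha(i)v_\beta(j)$ is $c_n v_\alpha(i)v_\beta(j)$, where the
numbers $c_n = c_n(\alpha,\beta)$ are given by $c_{-1}=0$, $c_0=1$ and
\begin{equation}
\label{eqn:scalar}
  (p^{n+1}-1)c_n = (p-1)(\alpha p^n+\beta)c_{n-1} + (p^n-p)c_{n-2}
  \qquad (n \geq 1).
\end{equation}
Clearly $c_n(1,1)=1$. The other values we need are as follows.

\begin{lemma}
\label{lem:c}
  Let $n \geq 0$ and $d = \lfloor \frac{n+1}{2} \rfloor$. Then
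  \[ c_n(0,1) = \prod_{r=1}^d \frac{p^{2r-1}-1}{p^{2r}-1}, \qquad
     c_n(1,0) = p^d \prod_{r=1}^d \frac{p^{2r-1}-1}{p^{2r}-1}. \]
  If $n$ is even then also
  \[ c_n(0,0) = \frac{(p-1)p^d}{p^{2d+1}-1}, \qquad
     c_n(1,-1) = c_n(-1,1) = \frac{(p-1)(p^{2d+1}+1)}{(p+1)(p^{2d+1}-1)}. \]
\end{lemma}

\begin{proof}
  For $(\alpha,\beta)=(0,1)$, respectively $(1,0)$, we use induction on
  $n$. The coefficient of $c_{n-1}$ in~\eqref{eqn:scalar} is $p-1$,
  respectively $p^{n+1}-p^n$. If $n$ is odd then the last term
  of~\eqref{eqn:scalar} equals $(p^n-p)c_{n-1}$, so the right hand side is
  $(p^n-1)c_{n-1}$, respectively $p(p^n-1)c_{n-1}$, as required. If $n$ is
  even then the last term equals $(p^{n+1}-p)c_{n-1}$, respectively
  $(p^n-1)c_{n-1}$, and in both cases we get $c_n=c_{n-1}$.

  In the remaining cases $\beta=-\alpha$. Putting
  $b_n = (p^{n+1}-1)c_n/(p-1)$, we obtain a recurrence with constant
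  coefficients:
  \[ b_n = \alpha(p-1)b_{n-1} + p\,b_{n-2}, \qquad b_{-1}=0, \quad b_0=1. \]
  If $\alpha=0$ then $b_{2d}=p^d$. If $\alpha=\pm1$ then the characteristic
  roots are $\alpha p$ and $-\alpha$, and so $b_{2d} = (p^{2d+1}+1)/(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $Q$ be a random quadratic form over $\Z_p$ in $n$ variables, and put
  $X = 2-m(Q)$ and $d = \lfloor \frac{n+1}{2} \rfloor$. The means $\E[X]$
  and $\E[X^2]$ are the values of $E_n(0,0)$ for $h(m)=2-m$ and
  $h(m)=(2-m)^2$. The corresponding initial values $E_0(i,j)$ are
  \begin{align*}
    2-i-j &= v_0(i) + v_0(j), \\
    (2-i-j)^2 &= 1 + \tfrac12 v_{-1}(i) + \tfrac12 v_{-1}(j)
                 + 2v_0(i)v_0(j),
  \end{align*}
  where we used $v_0^2 = \frac12(1+v_{-1})$. Since~\eqref{eqn:rec} is
  linear, Lemma~\ref{lem:c} gives
  \[ \E[X] = c_n(0,1) + c_n(1,0) = A_d \]
  and, when $n$ is even,
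  \[ \E[X^2] = 1 + c_n(1,-1) + 2c_n(0,0)
     = \frac{2(p^{2d+2}-1) + 2p^d(p^2-1)}{(p+1)(p^{2d+1}-1)} = 2B_d. \]
  If $n$ is odd then $X \in \{1,-1\}$ by~\eqref{eqn:m}, and so
  \[ \mathbb{P}\big(m(Q)=1\big) = \tfrac12 \E[1+X] = \tfrac12(1+A_d). \]
  If $n$ is even then $X \in \{2,0,-2\}$, and so
  \begin{align*}
    \mathbb{P}\big(m(Q)=0\big) &= \tfrac18 \E[X^2+2X] = \tfrac14(B_d+A_d), \\
    \mathbb{P}\big(m(Q)=4\big) &= \tfrac18 \E[X^2-2X] = \tfrac14(B_d-A_d).
  \end{align*}
  Finally, \eqref{eqn:m} shows that $\rho_p(k,n)=0$ for $n \leq 2k-1$ and
  $\rho_p(k,n)=1$ for $n \geq 2k+3$. For $n=2k$, $2k+1$ and $2k+2$ it shows
  that $k$-isotropy is equivalent to $m(Q)=0$, $m(Q)=1$ and $m(Q) \neq 4$
  respectively. In these three cases $d=k$, $k+1$ and $k+1$, and we obtain
  the stated formulae.
\end{proof}

\end{document}
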